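\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pparagraph}[1]{\vspace{0.1in}\noindent{\bf\boldmath #1.}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\MRIP}{\cl{MRIP}}
\newcommand{\gMRIP}[1]{#1\mbox{-}\cl{MRIP}}
\newcommand{\fMRIP}{\cl{MRIP}^{\mathrm{frac}}}
\newcommand{\NEXP}{\cl{NEXP}}
\newcommand{\NE}{\cl{NE}}
\newcommand{\BH}{\cl{BH}}
\newcommand{\coBH}{\cl{coBH}}
\newcommand{\OSAT}{\cl{Oracle\mbox{-}3SAT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\protocol}[1]{\centering\fbox{\begin{minipage}{0.95\textwidth}#1\end{minipage}}}

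\title{Multi-Prover Rational Proofs:\\ Exact Utility Gaps and Linear-Time Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
In a multi-prover rational interactive proof (MRIP), a verifier pays a team of provers, and the team earns the most by reporting the right answer. The protocol has utility gap $\alpha(n)$ if a wrong answer costs the team more than a $1/\alpha(n)$ fraction of the budget. Chen, McCauley and Singh characterized the languages provable with constant, polynomial and exponential gaps. Their bounds track $\alpha$ only up to a constant factor, and only when $\alpha$ is polynomially bounded.

We determine the power of MRIP at every gap, from constant to exponential. A language is provable with gap $\alpha$ if and only if both it and its complement lie in level $\lceil\alpha\rceil-1$ of the Boolean hierarchy over $\NEXP$. Two provers and three rounds suffice, with no loss in the gap. Either these classes differ for all integers $\alpha\ge2$, or every language in $\MRIP$ has a protocol with constant gap. If payments may be arbitrary fractions, instead of multiples of a common unit, the power of the model rises from $\cl{EXP^{||NP}}$ to exactly $\cl{EXP^{NP}}$.

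We also answer a question of Chen, McCauley and Singh by giving a constant-gap protocol for $\OSAT$ with a linear-time verifier. The main step is a classical two-prover proof for $\cl{NTIME}(2^{O(n)})$, with constant soundness error, whose verifier is a multitape Turing machine running in time $O(n)$. The best previous bound we know of is $\widetilde O(n)$.
\end{abstract}

\section{Introduction}

The provers in a classical multi-prover interactive proof (MIP) try to make the verifier accept, and such proofs exist exactly for the languages in $\NEXP$~\cite{BFL}. The prover in a rational proof, a notion due to Azar and Micali~\cite{AM12}, tries instead to maximize a payment. Chen, McCauley and Singh~\cite{CMS} combined the two models. In their multi-prover rational interactive proofs (MRIP), a team of provers announces whether $x\in L$, is questioned separately, and receives one payment. The announcement must be correct under every strategy that maximizes the expected payment.

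A client who uses such a protocol has two concerns: how much a lie costs the provers, and how long verification takes. This paper gives tight answers to both.

\pparagraph{Utility Gaps}
Fix the budget so that payments lie in $[0,1]$. A protocol has an \emph{$\alpha(n)$-utility gap} if announcing the wrong answer lowers the best expected payment by more than $1/\alpha(n)$. Let $\gMRIP{\alpha}$ be the class of languages with such a protocol. The main theorems of~\cite{CMS} are
\begin{equation}\label{eq:cms}
\gMRIP{O(1)}=\cl{P^{||NEXP[O(1)]}},\qquad \gMRIP{\poly(n)}=\cl{P^{||NEXP}},\qquad \MRIP=\cl{EXP^{||NP}},
\end{equation}
where $||$ denotes non-adaptive oracle access and the bracket bounds the number of queries. The first two come from a correspondence between gap $O(\alpha)$ and $O(\alpha)$ queries, for polynomially bounded $\alpha$. The third has a separate proof through exponential-size circuits.

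The hidden constants matter here. A soundness error can be reduced by repetition, but repeating a rational proof also multiplies its budget. The results in~\eqref{eq:cms} do not say, for example, which languages have protocols in which a lie costs a third of the budget.

\pparagraph{The Boolean Hierarchy}
Let $\BH_k$ be the $k$th level of the Boolean hierarchy over $\NEXP$. Thus $\BH_1=\NEXP$, and $\BH_2$ consists of the differences of two $\NEXP$ languages. We allow $k$ to grow with $n$ (Definition~\ref{def:bh}), and write $\Delta_k=\BH_k\cap\coBH_k$.

\subsection{Main Results}

\pparagraph{The Exact Power of Each Utility Gap}
A \emph{gap function} is a rational-valued function $\alpha(n)>1$ that can be computed, as a fraction, in time $\poly(n)$. It may be as large as $2^{\poly(n)}$.

\begin{theorem}\label{thm:exact}
For every gap function $\alpha$,
\[\gMRIP{\alpha}=\Delta_{\lceil\alpha\rceil-1}.\]
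Every language in this class has an $\alpha$-gap protocol with two provers and three rounds.
\end{theorem}

Theorem~\ref{thm:exact} implies all three equalities in~\eqref{eq:cms}, as well as the two-prover three-round theorems of~\cite{CMS}; see Corollary~\ref{cor:cms}. It also covers the superpolynomial gaps between them, and its reduction to two provers loses nothing.

It follows that the best penalty for lying takes only the values $1,\frac12,\frac13,\dots$. If $k$ is the least constant with $L\in\Delta_k$, then a lie can be made to cost any amount below $1/k$, and no amount above it. For instance, if some protocol makes lying cost more than $1/3$, then another makes it cost more than $0.499$.

\pparagraph{The Hierarchy of Utility Gaps}
If $\NEXP=\cl{coNEXP}$, then all the classes $\Delta_k$ coincide, so we do not expect to separate them unconditionally. We show that they can fail to be distinct in only one way.

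\begin{theorem}\label{thm:collapse}
Let $k\geq1$ be a constant. If $\gMRIP{(k+1)}=\gMRIP{(k+2)}$, then $\MRIP=\gMRIP{(k+1)}$.
\end{theorem}

In other words, one step of gap amplification at any constant level would amplify even exponentially small penalties to that level. In particular, if the first two classes in~\eqref{eq:cms} are equal, then all three are (Corollary~\ref{cor:dichotomy}).

\pparagraph{The Full Power of the Model}
The upper bound $\MRIP\subseteq\cl{EXP^{||NP}}$ of~\cite{CMS} uses the fact that distinct expected payments differ by at least $2^{-\poly(n)}$. This holds when all payments on a given input share a denominator, as they do in the protocols of~\cite{CMS}, and we make that convention part of the definition of $\MRIP$. Let $\fMRIP$ be the class obtained when the polynomial-time verifier may output any fraction in $[0,1]$.

\begin{theorem}\label{thm:frac}
$\fMRIP=\cl{EXP^{NP}}$. Two provers and three rounds suffice.
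\end{theorem}

Thus cooperative rational provers can answer exponentially many \emph{adaptive} $\cl{NP}$ queries. The convention on denominators cannot be dropped from~\eqref{eq:cms} unless $\cl{EXP^{||NP}}=\cl{EXP^{NP}}$. The penalty in our protocol may be doubly exponentially small, so this is a statement about exactly rational provers.

\pparagraph{MRIP with a Linear-Time Verifier}
Two protocols for the $\NEXP$-complete problem $\OSAT$ appear in~\cite{CMS}. One has a constant gap and a slow verifier, and the other has a linear-time verifier and an exponential gap. The authors ask whether linear overhead is compatible with a constant, or even a polynomial, gap. We show that it is. More generally, the running time of any verifier can be reduced to the order of the input length plus the number of coins it tosses.

\begin{theorem}\label{thm:fast}
Let $t(n)\ge n$ be time-constructible and polynomially bounded. Let $\alpha$ be a gap function such that $k=\lceil\alpha\rceil-1$ is computable in time $O(t)$. Suppose $L$ has an $\alpha$-gap protocol that tosses $O(t)$ coins. Then, for every constant $\varepsilon>0$, $L$ has a two-prover three-round protocol with $(1+\varepsilon)k$-utility gap whose verifier runs in time $O(t)$. If $\alpha$ is a constant, the gap $\alpha$ can be retained.
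\end{theorem}

For $\OSAT$ we obtain linear time with gap $2+\varepsilon$, and gap $2$ is impossible unless $\NEXP=\cl{coNEXP}$ (Corollary~\ref{cor:osat}). All time bounds are for multitape Turing machines. Theorem~\ref{thm:fast} rests on a linear-time form of $\cl{MIP}=\NEXP$. Write $\NE=\cl{NTIME}(2^{O(n)})$.

\begin{theorem}\label{thm:mip}
Let $0<\eta<1$ be a constant. A language is in $\NE$ if and only if it has a two-prover one-round proof with perfect completeness, soundness error $\eta$, answers of $O(1)$ bits, and a verifier that runs in time $O(n)$.
\end{theorem}

The main obstacle is that a low-degree test samples a random point on a line. This takes $\Theta(n/\log n)$ multiplications of $\Theta(\log n)$-bit field elements, which we do not know how to perform in $O(n)$ steps. Our verifier samples its queries using only additions and multiplication by one fixed element. Kazhdan's property~(T) shows that a proof which is consistent under these operations is consistent along every line parameter.

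\subsection{Related Work}

\pparagraph{Rational Proofs}
Utility gaps were introduced by Azar and Micali~\cite{AM13} and refined by Guo et al.~\cite{GHRV}. After~\cite{CMS}, Chen, McCauley and Singh studied logarithmic-time and logarithmic-space verifiers~\cite{CMS18} and non-cooperative provers~\cite{CMS19}. These works also relate gaps to query counts up to constant factors. The largest class obtained in~\cite{CMS19} equals $\MRIP$. Our proof of Theorem~\ref{thm:exact} builds on two ideas from~\cite{CMS}: paying for the outcome of an MIP protocol, and asking an $\NEXP$ oracle about the range of the best payment.

\pparagraph{Query Complexity and the Boolean Hierarchy}
The Boolean hierarchy and its relation to bounded queries are classical~\cite{Cai,KSW}. Malizia~\cite{Mal} develops levels of growing length over $\NEXP$ and uses them to characterize $\cl{P^{||NEXP}}$ and $\cl{P^{NEXP}}$. The latter class is known to equal $\cl{EXP^{||NP}}$; see~\cite{Mal} for the history. The ladders of Section~\ref{sec:ladders} are a symmetric form of the normal form used in these works.

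Theorem~\ref{thm:collapse} uses the easy-hard technique of Kadin~\cite{Kadin}, with the hard sequences of Chang and Kadin~\cite{CK}; see~\cite{HHH} for a survey. Our addition is that an $\NEXP$ machine can quantify over all candidate sequences, so it never needs to find a hard one. Theorem~\ref{thm:frac} combines Krentel's encoding of adaptive queries as a maximization~\cite{Krentel} with the explicit Chinese remainder formula, as used for example in~\cite{DL}.

\pparagraph{Interactive Proofs with Fast Verifiers}
The closest result to Theorem~\ref{thm:mip} is by Cook and Moshkovitz~\cite{CM}, who show that $\NE$ has multi-prover proofs with verifier time $\widetilde O(n)$. We use several standard tools: encoded inputs~\cite{BFLS}, the zero test of Ben-Sasson and Sudan~\cite{BS}, composition with proofs of proximity~\cite{AS,BGHSV06,DR}, and the fast proofs of proximity of~\cite{BGHSV05,Mie}. Obtaining expansion from property~(T) is an idea of Margulis~\cite{Mar}. We have not seen it used to speed up the sampling in a low-degree test.

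\section{Multi-Prover Rational Interactive Proofs}

We recall the model of~\cite{CMS}. Let $n=|x|$ and $[k]=\{1,\dots,k\}$. Let $L(x)$ be $1$ if $x\in L$ and $0$ otherwise.

A polynomial-time verifier $V$ with private coins exchanges messages with polynomially many unbounded provers, who cannot communicate with one another. Rounds alternate between the provers and $V$, and the provers speak first. The first bit sent by $P_1$ is the \emph{answer bit}. At the end, $V$ outputs a payment in $[0,1]$, written as a fraction of binary integers.\footnote{Payments in~\cite{CMS} lie in $[-1,1]$. A gap of $\alpha$ in that normalization is a gap of $2\alpha$ in ours.}

A \emph{strategy profile} specifies each prover's next message as a function of the messages he has seen. For $c\in\{0,1\}$, let $v_c(x)$ be the largest expected payment of a profile whose answer bit is $c$.

\begin{definition}
A protocol is an \emph{MRIP protocol for $L$} if $v_{L(x)}(x)>v_{1-L(x)}(x)$ for all $x$. It has an \emph{$\alpha$-utility gap} if $v_{L(x)}(x)-v_{1-L(x)}(x)>1/\alpha(n)$ for all $x$.

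The class $\fMRIP$ consists of the languages with an MRIP protocol. The class $\MRIP$ consists of those with a protocol in which the denominator of the payment depends only on $x$.
\end{definition}

With a common denominator $b$ and $r$ coins, every expected payment is a multiple of $1/(b2^r)$. So every language in $\MRIP$ has a protocol with gap $2^{\poly(n)}$. Theorem~\ref{thm:exact} holds under either convention: its upper bound allows arbitrary fractions, and its protocol uses a common denominator.

\section{Warm Up: Ladders and the Boolean Hierarchy}\label{sec:ladders}

An \emph{$\NEXP$ predicate} is a predicate of $x$, and of further arguments of length $\poly(n)$, that is decidable in nondeterministic time $2^{\poly(n)}$. These predicates are closed under conjunction and disjunction. They are also closed under both existential and universal quantification over strings of polynomial length, since one machine can guess a witness for each string. Below, $k=k(n)\geq1$ is an integer computable in binary in time $\poly(n)$.

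\begin{definition}\label{def:bh}
The \emph{height} of a predicate $D$ on $x$ is the largest $j\in[k]$ for which $D(x,j)$ holds, or $0$ if there is none. A language $L$ is in $\BH_k$ if, for some $\NEXP$ predicate $D$, we have $x\in L$ exactly when the height of $D$ on $x$ is odd.
\end{definition}

\begin{definition}
A \emph{claim} is a pair $(c,j)\in\{0,1\}\times[k]$, with \emph{label} $c$ and \emph{level} $j$. Given a predicate $W$ and an input $x$, the claim is \emph{true} if $W(x,c,j)$ holds. We call $W$ a \emph{$k$-ladder for $L$} if, for every $x$, some claim is true, and the highest level containing a true claim contains only the true claim with label $L(x)$.
\end{definition}

\begin{lemma}\label{lem:ladder}
A language is in $\Delta_k$ if and only if it has an $\NEXP$ $k$-ladder. Moreover, $\BH_k\subseteq\Delta_{k+1}$.
\end{lemma}

\begin{proof}
Let $D_1$ and $D_0$ place $L$ and $\overline L$ in $\BH_k$, and let $h_1,h_0$ be their heights on $x$. Then $h_1\equiv L(x)\equiv h_0+1\pmod 2$. Declare $(j\bmod2,\,j)$ true when $D_1(x,j)$ holds, and $((j+1)\bmod 2,\,j)$ true when $D_0(x,j)$ holds. Since $h_0\ne h_1$, the top level $\max(h_0,h_1)$ is positive and contains exactly one true claim. Its label is $L(x)$.

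Conversely, let $W$ be a ladder, with top level $h$ on $x$. Let $D(x,j)$ say that some claim with label $j\bmod2$ and level at least $j$ is true. True claims with label $L(x)$ reach level $h$, and those with the other label do not. So the height of $D$ is whichever of $h$ and $h-1$ has the parity of $L(x)$. Hence $L\in\BH_k$, and exchanging the labels gives $\overline L\in\BH_k$.

Finally, suppose $D$ places $L$ in $\BH_k$. For $0\le j\le k$, declare $(j\bmod 2,\,j+1)$ true when $j=0$ or $D(x,j)$ holds. This is a $(k+1)$-ladder for $L$.
\end{proof}

\section{MRIP with a Prescribed Utility Gap}

In this section we prove Theorem~\ref{thm:exact}, by showing that protocols and ladders can be converted into each other.

\subsection{Lower Bound}

The provers name one claim and prove it, and they are paid according to its level. The protocol in Figure~\ref{fig:ladder} uses a two-prover one-round MIP for $W$ with perfect completeness and soundness error at most $\eta$, where $\eta$ is a negative power of two.

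\begin{figure}[htb]
\protocol{On input $x$:
\begin{enumerate}[leftmargin=18pt]
\item $P_1$ sends a claim $(c,j)$. The answer bit is $c$. If $j\notin[k]$, the payment is $0$.
\item $V$ runs the MIP for the statement $W(x,c,j)$ with $P_1$ and $P_2$.
\item If the MIP rejects, the payment is $0$. Otherwise it is $\eta+(1-\eta)j/k$.
\end{enumerate}}
\caption{An MRIP protocol from a $k$-ladder $W$.}\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lem:lower}
If $W$ is a $k$-ladder for $L$, then in the protocol of Figure~\ref{fig:ladder} a wrong answer costs at least $(1-\eta)/k$.
\end{lemma}

\begin{proof}
Let $h\ge1$ be the top level on $x$. By proving $(L(x),h)$, the provers earn $\eta+(1-\eta)h/k$.

Now fix a profile with the wrong answer bit. Its claim is fixed before any coin is tossed. If the claim is true, its level is at most $h-1$. If it is false or malformed, the provers are paid with probability at most $\eta$, and never more than $1$. In both cases their expected payment is at most $\eta+(1-\eta)(h-1)/k$.
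\end{proof}

\subsection{Upper Bound}

\begin{lemma}\label{lem:upper}
Suppose $L$ has an $\alpha$-gap protocol that tosses $r(n)$ coins, and let $k=\lceil\alpha\rceil-1$. Then $L$ has a $k$-ladder decidable in nondeterministic time $2^{O(r(n))}\poly(n)$.
\end{lemma}

\begin{proof}
Declare $(c,j)$ true if $v_c(x)>j/(k+1)$. Let $c^*=L(x)$. Since $\alpha\le k+1$,
\[v_{c^*}(x)>v_{1-c^*}(x)+\frac1{k+1}.\]
Payments are non-negative, so $(c^*,1)$ is true. If $(1-c^*,j)$ is true, then $1\ge v_{c^*}(x)>(j+1)/(k+1)$. Hence $j+1\le k$ and $(c^*,j+1)$ is true. So the top level never contains a true claim with the wrong label, and we have a ladder.

To verify that $v_c(x)$ exceeds a given threshold, guess one transcript for each of the $2^{r(n)}$ coin strings. Check that $V$'s messages follow the protocol and that the answer bit is $c$. Check also that a prover who has the same view in two transcripts sends the same next message in both. The families passing these checks are exactly those produced by profiles with answer bit $c$. Finally, average the payments exactly and compare with the threshold. All this takes time polynomial in $2^{r(n)}$, $n$ and the length of the threshold.
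\end{proof}

\subsection{Final Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $k=\lceil\alpha\rceil-1$. Lemmas~\ref{lem:ladder} and~\ref{lem:upper} give $\gMRIP{\alpha}\subseteq\Delta_k$.

Conversely, let $L\in\Delta_k$ and take an $\NEXP$ $k$-ladder for it. Since $\alpha>k$ is a fraction with $\poly(n)$ bits, there is a polynomial $p$ such that $\eta=2^{-p(n)}<1-k/\alpha$. Every $\NEXP$ language has a two-prover one-round MIP with perfect completeness and error $2^{-p(n)}$, for any polynomial $p$~\cite{FL,Raz}. By Lemma~\ref{lem:lower}, a wrong answer costs at least $(1-\eta)/k>1/\alpha$. The protocol has two provers and three rounds, and its payments have the common denominator $k/\eta$.
\end{proof}

\begin{corollary}\label{cor:cms}
Let $q(n)\ge1$ be an integer computable in time $\poly(n)$. With brackets denoting exact upper bounds on the number of queries,
\[\cl{EXP}^{||\cl{NP}[q]}\subseteq\gMRIP{(q+2)}\subseteq\cl{EXP}^{||\cl{NP}[q+1]}.\]
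If $q$ is polynomially bounded, the same holds with $\cl{P^{||NEXP}}$ in place of $\cl{EXP^{||NP}}$. Taking unions over constant, polynomial and exponential $q$ gives~\eqref{eq:cms}.
\end{corollary}

\begin{proof}
The middle class is $\Delta_{q+1}$. Given a clocked oracle machine of either kind, declare $(c,j)$ true if some $j-1$ of its queries all belong to the oracle, and the machine outputs $c$ when exactly these are answered ``yes''. This is an $\NEXP$ predicate. At the top level, the only possible choice is the set of all positive queries, so we have a $(q+1)$-ladder.

For the second inclusion, ask whether $D(x,j)$ holds for each $j\in[q+1]$. An exponential-time machine can pad these questions into $\cl{NP}$ queries.
\end{proof}

\section{The Hierarchy of Utility Gaps}

We now prove Theorem~\ref{thm:collapse}. Throughout this section, $k$ is a constant.

\begin{lemma}\label{lem:collapse}
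If $\BH_k=\coBH_k$, then $\MRIP\subseteq\Delta_k$.
\end{lemma}

\begin{proof}
Let $L\in\MRIP$. By Lemma~\ref{lem:upper}, $L$ has an $\NEXP$ ladder $W$ with at most $2^{\poly(n)}$ levels. We shorten it to $k$ levels. The idea is to certify that claims of $W$ are \emph{false}, using a parameter that takes only $k$ values.

Fix $x$, and let $U$ be the set of claims of $W$ on $x$. For $Y=(y_1,\dots,y_k)\in U^k$, let $\hgt(Y)$ be the largest $i$ such that $y_i$ is true, or $0$ if there is none. The language of pairs $(x,Y)$ with $\hgt(Y)$ odd is in $\BH_k$. By assumption, so is its complement. Let $\hgt'(Y)\in\{0,\dots,k\}$ be the height on $(x,Y)$ of a predicate for the complement. Then $\hgt'(Y)\neq\hgt(Y)$ for all $Y$, and ``$\hgt'(Y)\ge i$'' is an $\NEXP$ predicate.

For $0\le i\le k$, call a sequence $\sigma\in U^{k-i}$ \emph{$i$-hard} if all its entries are false and $\hgt'(\tau,\sigma)\le i$ for every $\tau\in U^i$. The empty sequence is $k$-hard. No sequence is $0$-hard, as it would have $\hgt=\hgt'=0$. Let $i^*\in[k]$ be the least $i$ for which an $i$-hard sequence exists.

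For $i\in[k]$, call a claim $y\in U$ \emph{$i$-refuted} if, for every $\sigma\in U^{k-i}$, either $\sigma$ is not $i$-hard or some $\tau\in U^{i-1}$ has $\hgt'(\tau,y,\sigma)\ge i$.

The statement ``$\sigma$ is not $i$-hard'' is an $\NEXP$ predicate. By closure under universal quantification, so are ``$i^*\ge i$'' and ``$y$ is $i$-refuted''.

\begin{claim}\label{cl:refute}
A claim $y\in U$ is $i^*$-refuted if and only if it is false.
\end{claim}

To see this, write $i=i^*$. Suppose $y$ is false and $\sigma$ is $i$-hard. All entries of $(y,\sigma)$ are false, but by minimality this sequence is not $(i-1)$-hard. So some $\tau\in U^{i-1}$ has $\hgt'(\tau,y,\sigma)\ge i$. Thus $y$ is $i$-refuted.

Conversely, suppose $y$ is $i$-refuted, and pick an $i$-hard $\sigma$. Some $\tau$ has $\hgt'(\tau,y,\sigma)\ge i$, and hardness forces equality. Hence $\hgt(\tau,y,\sigma)\ne i$. All entries of $\sigma$ are false, so $y$ must be false too. This proves Claim~\ref{cl:refute}.

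Define a new predicate $W'(x,c,i)$, for $i\in[k]$, to hold when
\begin{itemize}
\item $i^*\ge i$, and
\item there is a $j$ such that $W(x,c,j)$ holds and every claim in $U$ of level above $j$ is $i$-refuted.
\end{itemize}
This is an $\NEXP$ predicate, and it fails for all $i>i^*$. For $i=i^*$, by Claim~\ref{cl:refute}, it says that $c$ labels a true claim at the top level of $W$, which means $c=L(x)$. So $W'$ is a $k$-ladder for $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
By Theorem~\ref{thm:exact}, the hypothesis says that $\Delta_k=\Delta_{k+1}$. Lemma~\ref{lem:ladder} then gives $\BH_k\subseteq\Delta_k\subseteq\coBH_k$, so $\BH_k=\coBH_k$. By Lemma~\ref{lem:collapse}, $\MRIP\subseteq\Delta_k=\gMRIP{(k+1)}$. The reverse inclusion follows from the protocol of Theorem~\ref{thm:exact}.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Either $\MRIP=\gMRIP{\alpha}$ for some constant $\alpha$, or
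\[\gMRIP{2}\subsetneq\gMRIP{3}\subsetneq\cdots\subsetneq\gMRIP{O(1)}\subsetneq\gMRIP{\poly(n)}.\]
\end{corollary}

\begin{proof}
If two consecutive constant levels agree, apply Theorem~\ref{thm:collapse}. It remains to treat the case $\gMRIP{O(1)}=\gMRIP{\poly(n)}$. Fix an $\NEXP$-complete language $K$. Let $C$ be the set of tuples $(y_1,y_2,\dots)$, of any length, in which the last $i$ with $y_i\in K$ exists and is odd. Then $C\in\cl{P^{||NEXP}}$, so $C\in\Delta_k$ for some constant $k$. Every language in $\BH_{k+1}$ has a polynomial-time many-one reduction to $C$, and $\Delta_k$ is closed under such reductions. Hence $\Delta_{k+1}=\Delta_k$, and Theorem~\ref{thm:collapse} applies again.
\end{proof}

\section{Full Power with Fractional Payments}

In this section we prove Theorem~\ref{thm:frac}. The key point is that an average of fractions with short, coprime denominators can encode an integer with exponentially many bits.

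\begin{lemma}\label{lem:crt}
Given an integer $0\le Z<2^N$, one can compute in time $\poly(N)$ fractions $\beta_1,\dots,\beta_N\in[-1,1]$, each with $O(\log N)$ bits, whose average is $Z/(N\Pi)$. Here $\Pi$ is the product of the first $N$ primes.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_N$ be these primes; each has $O(\log N)$ bits. Let $r_i\in\{0,\dots,p_i-1\}$ satisfy $r_i\,(\Pi/p_i)\equiv Z\pmod{p_i}$. Then $\sum_i r_i\Pi/p_i\equiv Z\pmod \Pi$. Since $Z<2^N\le\Pi$, we have $\sum_i r_i/p_i=Z/\Pi+K$ for an integer $0\le K<N$. Take $\beta_i=r_i/p_i-K/N$.
\end{proof}

\begin{lemma}\label{lem:fraclower}
Every $L\in\cl{EXP^{NP}}$ has a two-prover three-round MRIP protocol with fractional payments.
\end{lemma}

\begin{proof}
Let $M$ be an exponential-time machine that decides $L$ with a SAT oracle. We may assume that $M$ is clocked and makes exactly $N=2^{\poly(n)}$ queries, whatever answers it receives.

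Call $a\in\{0,1\}^N$ \emph{supported} if, when $M$ receives the answers $a$, every query answered $1$ is satisfiable. Let $Z(a)$ be the integer with binary expansion $a$, first answer most significant. The true answer string $a^*$ is supported. Any larger string first differs from $a^*$ by answering $1$ to an unsatisfiable query. So $a^*$ is the unique maximizer of $Z$ among supported strings.

For $c\in\{0,1\}$, consider the following nondeterministic exponential-time computation. It guesses $a$, certifies that $a$ is supported, and checks that $M$ outputs $c$ on the answers $a$. It then writes the fractions of Lemma~\ref{lem:crt} for $Z(a)$ in fixed tape positions and accepts.

The Cook--Levin construction gives a 3-CNF $\Phi_{x,c}$ whose satisfying assignments describe the accepting runs. Its number of clauses is $C=2^{\poly(n)}$, and each clause is computable in polynomial time from its index. Each $\beta_i$ is held by $\poly(n)$ variables, whose names are computable in polynomial time from $i$. By padding, we take $N$, $C$ and the list length $Q$ in Figure~\ref{fig:frac} to be powers of two that depend only on $n$. Let $\mu=1/(CNQ)$.

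\begin{figure}[htb]
\protocol{On input $x$:
\begin{enumerate}[leftmargin=18pt]
\item $P_1$ sends the answer bit $c$.
\item $V$ picks a uniform clause of $\Phi_{x,c}$ and a uniform $i\in[N]$. It lists the $Q$ variables that occur in the clause or hold $\beta_i$. It sends the list to $P_1$, and one uniform entry of the list to $P_2$.
\item Each prover returns values for the variables he received.
\item The run \emph{fails}, and the payment is $0$, if the provers disagree, or $P_1$'s values violate the clause, or they do not describe a fraction $\beta\in[-1,1]$. Otherwise the payment is $(1+\mu\beta)/2$.
\end{enumerate}}
\caption{An MRIP protocol for $\cl{EXP^{NP}}$.}\label{fig:frac}
\end{figure}

Each of $V$'s random choices has probability $\mu$. So a profile that fails on some choice earns at most $(1-\mu)(1+\mu)/2<1/2$.

Now consider a profile that never fails. The strategy of $P_2$ is an assignment, $P_1$ always agrees with it, and it satisfies every clause. It therefore describes an accepting run, for some supported $a$ on which $M$ outputs $c$. The expected payment is
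\[\frac12+\frac{\mu\,Z(a)}{2N\Pi}\ \ge\ \frac12 .\]
Every supported $a$ arises from such a profile. Hence every optimal profile has $a=a^*$, and its answer bit is $L(x)$.
\end{proof}

\begin{lemma}\label{lem:fracupper}
$\fMRIP\subseteq\cl{EXP^{NP}}$.
\end{lemma}

\begin{proof}
An expected payment is an average of $2^{\poly(n)}$ fractions with $\poly(n)$ bits each. So its denominator is at most $2^e$, for some $e=2^{\poly(n)}$. Since $v_0(x)\ne v_1(x)$, the two values differ by at least $2^{-2e}$. By the proof of Lemma~\ref{lem:upper}, comparing $v_c(x)$ with an $O(e)$-bit threshold is an $\cl{NP}$ query after padding. Binary search finds both values to within $2^{-2e-2}$ using $O(e)$ queries, and this shows which is larger.
\end{proof}

Lemmas~\ref{lem:fraclower} and~\ref{lem:fracupper} together prove Theorem~\ref{thm:frac}.

\section{MRIP Protocols with a Linear-Time Verifier}

We prove Theorem~\ref{thm:mip} and then derive Theorem~\ref{thm:fast}. We first build a probabilistically checkable proof (PCP) whose queries can be \emph{sampled} in linear time. We then use composition to make its \emph{decision} take linear time as well.

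\subsection{Preliminaries}

We use four published results. All distances are relative Hamming distances.

\begin{fact}[Low-degree test~\cite{FS}]\label{fact:ldt}
There is a constant $c_0\ge8$ such that the following holds whenever $|\F|\ge c_0D$. Let $f:\F^M\to\F$, and let $P_{y,z}$, for $y,z\in\F^M$, be univariate polynomials of degree at most $D$. If $\Pr_{y,z,\theta}[P_{y,z}(\theta)\ne f(y+\theta z)]\le\delta\le1/10$, then $f$ is within distance $2\delta$ of a polynomial of total degree at most $D$.
\end{fact}

Let $E_{ij}(a)$, for $i\neq j$, be the $3\times3$ identity matrix with $a$ placed in position $(i,j)$. Let $\Gamma$ be the group generated by all $E_{ij}(a)$ with $a\in\F_2[X]$. We have $E_{ij}(a)E_{ij}(b)=E_{ij}(a+b)$, and $[E_{ij}(a),E_{jl}(b)]=E_{il}(ab)$ for distinct $i,j,l$. So $\Gamma$ is generated by the set $S$ of the twelve matrices $E_{ij}(1)$ and $E_{ij}(X)$.

\begin{fact}[Property (T); \cite{Kaz}, {\cite[Theorem 1.1]{EJ}}]\label{fact:T}
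There is a constant $\kappa>0$ such that, in every unitary representation of $\Gamma$ with no nonzero invariant vector, every vector $\xi$ satisfies $\max_{s\in S}\|s\xi-\xi\|\ge\kappa\|\xi\|$.
\end{fact}

In an arbitrary unitary representation, apply this to the component of $\xi$ orthogonal to the invariant vectors. Any $g\in\Gamma$ moves that component by at most twice its norm, so
\begin{equation}\label{eq:T}
\|g\xi-\xi\|\le\frac2\kappa\,\max_{s\in S}\|s\xi-\xi\|\qquad\text{for all }g\in\Gamma.
\end{equation}

\begin{fact}[Proofs of proximity~\cite{Mie}; see also~\cite{BGHSV05}]\label{fact:pcpp}
Let $B\in\cl{P}$ be a language of pairs $(w,y)$, and let $\delta>0$ be a constant. There is a verifier that receives $w$ and $|y|$, runs in time $\poly(|w|+\log|y|)$, and makes $O(1)$ non-adaptive bit queries to $y$ and to a proof, with the following guarantees. If $(w,y)\in B$, some proof is always accepted. If $y$ is $\delta$-far from every $y'$ with $(w,y')\in B$, every proof is rejected with probability at least $1/2$.
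\end{fact}

\begin{fact}[Parallel repetition~\cite{Raz}]\label{fact:raz}
If a two-prover one-round game has value at most $1-\gamma$, then its $e$-fold parallel repetition has value $2^{-\Omega(e)}$. The implied constant depends only on $\gamma$ and the answer length.
\end{fact}

We need Fact~\ref{fact:ldt} for tuples of polynomials. The extension is standard.

\begin{lemma}\label{lem:vec}
Let $\F$ have characteristic $2$, and let $\delta\le1/20$. Then Fact~\ref{fact:ldt} holds for functions $f:\F^M\to\F^J$ and $J$-tuples of polynomials, with $4\delta$ in place of $2\delta$.
\end{lemma}

\begin{proof}
For each $\lambda\in\F_2^J$, the function $\lambda\cdot f$ is $2\delta$-close to a polynomial $p_\lambda$ of degree at most $D$. The polynomial $p_{\lambda+\lambda'}+p_\lambda+p_{\lambda'}$ vanishes on at least a $1-6\delta>D/|\F|$ fraction of points, so it is zero. Hence $p_\lambda=\lambda\cdot p$ for a single tuple $p$. At any point where $f\ne p$, at least half of all $\lambda$ give $\lambda\cdot f\ne\lambda\cdot p$. So $f$ is $4\delta$-close to $p$.
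\end{proof}

\subsection{Sampling the Queries in Linear Time}

\begin{lemma}\label{lem:outer}
Every $L\in\NE$ has a PCP over symbols of $\poly(n)$ bits with the following properties. The verifier tosses $O(n)$ coins, computes $18$ addresses in time $O(n)$, and decides in time $\poly(n)$. It has perfect completeness. If $x\notin L$, it rejects every proof with probability at least an absolute constant $\rho_0>0$.
\end{lemma}

\pparagraph{Arithmetization}
Apply the Cook--Levin construction to a one-tape nondeterministic machine for $L$ with running time $2^{O(n)}$. The variables of the resulting 3-CNF are named by a time, a position and $O(1)$ further bits, so their names have $\nu=O(n)$ bits. Whether a given clause is present is determined by comparing times and positions with each other, up to constant offsets, or with constants, and by looking up a bit of $x$.

Thus, in time $\poly(n)$, we can build Boolean formulas $\chi_\sigma$, for $\sigma\in\{0,1\}^3$, such that $x\in L$ if and only if some $A:\{0,1\}^\nu\to\{0,1\}$ satisfies
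\begin{equation}\label{eq:sat}
\chi_\sigma(b_1,b_2,b_3)=1\ \Longrightarrow\ A(b_i)=\sigma_i\text{ for some }i\qquad\text{for all }\sigma,b_1,b_2,b_3 .
\end{equation}

Let $\ell_0=\lceil\log_2n\rceil$, and enlarge $\nu$ so that $m=\nu/\ell_0$ is an integer. Let $M=3m$. We work in the field $\F=\F_2[X]/(X^\ell+X^{\ell/2}+1)$, where $\ell=2\cdot3^j$ is fixed below; these trinomials are irreducible~\cite[Section~1.1]{vL}. Let $H\subseteq\F$ consist of the elements of degree below $\ell_0$. Identify $H^m$ with $\{0,1\}^\nu$, and put $Z_H(\theta)=\prod_{a\in H}(\theta-a)$.

Each bit of an element of $H$ is given by a univariate polynomial of degree below $|H|$. Substituting these into the usual arithmetization of $\chi_\sigma$ gives a polynomial $\hat\chi_\sigma$ on $\F^M$ that agrees with $\chi_\sigma$ on $H^M$. Its degree is at most $|H|$ times the size of $\chi_\sigma$, and it can be evaluated in polynomial time.

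Let $D=n^{O(1)}$ exceed this degree bound by at least $M|H|$. Take the least admissible $\ell$ with $2^\ell\ge c_0D$. Then $\ell=O(\log n)$, so a point of $\F^M$ has $M\ell=O(n)$ bits.

\pparagraph{The proof and its verifier}
Let $J=1+8M$, and let $\mathcal P$ be the set of $J$-tuples of trivariate polynomials over $\F$ of degree at most $D$. The proof consists of two tables, whose entries have $\poly(n)$ bits:
\begin{itemize}
\item a function $f:\F^M\to\F^J$, with coordinates $f_0$ and $f_{\sigma,j}$ for $\sigma\in\{0,1\}^3$ and $j\in[M]$;
\item an element $G_\varphi\in\mathcal P$ for each matrix $\varphi\in\F^{M\times3}$.
\end{itemize}
We view elements of $\Gamma$ as matrices over $\F$ by reducing their entries. For $P\in\mathcal P$ and $g\in\Gamma$, let $(P\circ g)(\tau)=P(g\tau)$. Let $e_1=(1,0,0)^{\mathsf T}$. The verifier is given in Figure~\ref{fig:pcp}.

\begin{figure}[htb]
\protocol{Pick uniformly $\varphi\in\F^{M\times3}$, $w=(w^{(1)},w^{(2)},w^{(3)})\in(\F^m)^3=\F^M$ and $u\in\F^{2m}$. Accept if all of the following hold.
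\begin{enumerate}[leftmargin=22pt,label=(\alph*)]
\item $G_{\varphi s}=G_\varphi\circ s$ for every $s\in S$.
\item $G_\varphi(e_1)=f(\varphi e_1)$.
\item For every $\sigma\in\{0,1\}^3$,
\[\hat\chi_\sigma(w)\prod_{i=1}^3\bigl(f_0(w^{(i)},u)-\sigma_i\bigr)=\sum_{j=1}^MZ_H(w_j)\,f_{\sigma,j}(w).\]
\end{enumerate}}
\caption{A PCP verifier for $\NE$ whose queries are sampled in linear time.}\label{fig:pcp}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
\emph{Running time.} The verifier reads $13$ entries of $G$ and $5$ entries of $f$. It counts $n$ in time $O(n)$ and computes the other parameters in polylogarithmic time. The matrix $\varphi s$ is obtained by adding one column of $\varphi$, or $X$ times that column, to another. Multiplying a field element by $X$ is a shift followed by a conditional addition of the modulus. With the columns and the modulus on separate tapes, this takes $O(\ell)$ steps per element and $O(n)$ steps in all. The remaining addresses are formed by copying. The checks take polynomial time.

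\smallskip
\emph{Completeness.} Let $A$ satisfy~\eqref{eq:sat}. Let $\hat A$ be its extension to $\F^m$ with individual degrees below $|H|$, and set $f_0(w)=\hat A(w^{(1)})$. The left side of (c) is then a polynomial in $w$ of degree at most $D$ that vanishes on $H^M$.

Divide this polynomial by $Z_H(w_1),\dots,Z_H(w_M)$ in turn. The remainder has individual degrees below $|H|$ and vanishes on $H^M$, so it is zero. Take the quotients, which have degree at most $D$, as the $f_{\sigma,j}$. Finally, set $G_\varphi(\tau)=f(\varphi\tau)$. All three checks always pass.

\smallskip
\emph{Soundness.} Suppose a proof is rejected with probability $\rho$. For $g\in\Gamma$, let
\[\err(g)=\Pr_\varphi[G_{\varphi g}\ne G_\varphi\circ g].\]
Check (a) gives $\err(s)\le\rho$ for all $s\in S$. We first extend this bound to the whole group.

The rule $(\varphi,P)\cdot g=(\varphi g,P\circ g)$ is a right action of $\Gamma$ on the finite set $\F^{M\times3}\times\mathcal P$. It yields a unitary representation on the complex functions on that set. Let $\xi$ be the indicator function of the graph $\mathcal G=\{(\varphi,G_\varphi)\}$. The point $(\varphi,G_\varphi)\cdot g$ lies in $\mathcal G$ exactly when $G_{\varphi g}=G_\varphi\circ g$. Hence $\|g\xi-\xi\|^2=2|\mathcal G|\,\err(g)$, and~\eqref{eq:T} gives
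\[\err(g)\le4\rho/\kappa^2\qquad\text{for all }g\in\Gamma .\]

Let $y$ and $z$ be the first two columns of $\varphi$. For $\theta\in\F$, let $g_\theta=E_{21}(a)$, where $a\in\F_2[X]$ represents $\theta$. Then $g_\theta e_1=(1,\theta,0)^{\mathsf T}$ and $\varphi g_\theta e_1=y+\theta z$. The matrix $\varphi g_\theta$ is uniform, so check (b) shows that $G_{\varphi g_\theta}(e_1)=f(y+\theta z)$ except with probability $\rho$. Combining this with the bound on $\err(g_\theta)$, for every $\theta$ we get
\[\Pr_\varphi\bigl[G_\varphi(1,\theta,0)\ne f(y+\theta z)\bigr]\le\delta,\qquad\text{where }\delta=(1+4/\kappa^2)\rho .\]
Average over $\theta$, and fix the third column of $\varphi$ so that the bound still holds. The tuples $P_{y,z}(\theta)=G_\varphi(1,\theta,0)$ then pass the low-degree test with error at most $\delta$.

Let $\rho_0=1/(40(1+4/\kappa^2))$, and suppose $\rho<\rho_0$. Then $\rho\le\delta<1/40$. By Lemma~\ref{lem:vec}, $f$ is $4\delta$-close to a tuple $p$ of polynomials of degree at most $D$. Each of the four points queried in (c) is uniform. So (c) holds with $p$ in place of $f$ with probability at least $1-\rho-16\delta>1/2$.

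With $p$ in place of $f$, both sides of (c) are polynomials in $(w,u)$ of degree at most $4D\le|\F|/2$. By the Schwartz--Zippel lemma, they are identical. Set $u=0$ and let $w$ range over $H^M$, where the right side vanishes. We find that $\chi_\sigma(b_1,b_2,b_3)=1$ implies $p_0(b_i,0)=\sigma_i$ for some $i$. Define $A(b)=1$ if $p_0(b,0)=1$, and $A(b)=0$ otherwise. Then $A$ satisfies~\eqref{eq:sat}, so $x\in L$.
\end{proof}

\subsection{Deciding in Linear Time}

We now delegate the polynomial-time decision to a proof of proximity. This requires a code whose bits the verifier can compute in linear time. The codewords may be very long, provided that positions in them have only $n^{\gamma}$ bits for a small constant $\gamma$.

\begin{lemma}\label{lem:code}
Let $d,\Lambda\geq1$ be integers, and set $b=\lceil\Lambda^{1/d}\rceil$ and $\lambda=2^ddb$. There is a linear code $E:\{0,1\}^\Lambda\to\{0,1\}^{2^\lambda}$ of distance at least $1/4$ that can be encoded and inverted in time $\poly(2^\lambda)$, uniformly in $d$ and $\Lambda$. For constant $d$, if $z$ is zero after its first $N$ bits, then any bit of $E(z)$ can be computed from those bits in time $O(N+b)$.
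\end{lemma}

\begin{proof}
Pad $z$ with zeros and view it as a $d$-dimensional array of side $b$ over $\F_2$. A position of the codeword is a family of vectors $a_{i,j}\in\F_2^b$, for $i\in[2^d]$ and $j\in[d]$. The bit at that position is
\[\sum_{i=1}^{2^d}\langle z,\ a_{i,1}\otimes\cdots\otimes a_{i,d}\rangle .\]
Let $z\neq0$ and pick a random position. The terms are independent values of a nonzero $d$-linear form, so each equals $1$ with the same probability $p\in[2^{-d},1/2]$. Their sum is $1$ with probability $\frac12\bigl(1-(1-2p)^{2^d}\bigr)\ge\frac12(1-e^{-2})>\frac14$.

Every bit of $z$ appears in the codeword: take unit vectors for $i=1$ and zero vectors for $i>1$. Since also $\Lambda\le2^\lambda$, encoding and inversion take time $\poly(2^\lambda)$.

One term is computed in $d$ passes. Pass $j$ replaces each block of $b$ consecutive bits by its inner product with $a_{i,j}$, which is kept on a separate tape and rewound after each block. The trailing zeros are never visited, so a pass takes time $O(N+b)$.
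\end{proof}

\begin{lemma}\label{lem:pcp}
Every $L\in\NE$ has a binary PCP whose verifier runs in time $O(n)$, makes $O(1)$ non-adaptive queries, has perfect completeness, and rejects with probability at least $\rho_0/2$ when $x\notin L$.
\end{lemma}

\begin{proof}
Call the verifier of Lemma~\ref{lem:outer} the \emph{outer} verifier, and let $r$ be its coin string. Pad the string $(x,r)$ and the proof symbols with zeros to a common length $\Lambda=n^{c_1}$. The outer decision is a polynomial-time predicate of $n$ and of $19$ such strings $z_0,\dots,z_{18}$, where $z_0=(x,r)$.

Let $B$ consist of the pairs $((n,d),y)$, with $n$ and $d$ in binary, such that $y=E(z_0)\cdots E(z_{18})$ for some strings that the predicate accepts. Here $E$ is the code of Lemma~\ref{lem:code} with parameters $d$ and $\Lambda$. Members of $B$ have $|y|\ge\max(n,2^d)$. So $B\in\cl{P}$: check the length of $y$, invert and re-encode each block, and evaluate the predicate.

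Apply Fact~\ref{fact:pcpp} to $B$ with $\delta=1/190$. On the inputs we use, the resulting verifier runs in time $O(\lambda^{c_2})$ for some integer $c_2$. Crucially, $c_2$ does not depend on $d$, because $d$ is part of the input to the single language $B$. Now fix $d=2c_1c_2$. Then $\lambda=O(n^{1/(2c_2)})$, and the running time is $O(\sqrt n)$.

The new proof contains a table of $2^\lambda$ bits for each outer address, and a proof of proximity $\pi_r$ for each $r$. The verifier picks $r$ and computes the $18$ outer addresses. It then runs the proximity verifier with proof $\pi_r$, on the string $y$ that consists of $E(x,r)$ followed by the $18$ tables. It answers queries to the first block itself, in time $O(n)$ each, using Lemma~\ref{lem:code}. Every other query is an outer address or $r$, followed by $O(\sqrt n)$ bits. The total time is $O(n)$.

Completeness follows by encoding an accepted outer proof. For soundness, decode each table to a nearest codeword. This gives an outer proof, which is rejected for at least a $\rho_0$ fraction of the strings $r$. Fix such an $r$, and suppose $y$ is within distance $\delta$ of some $y'$ with $((n,d),y')\in B$. Then each block of $y$ is within $19\delta=1/10$ of the corresponding block of $y'$, which is less than half the distance of $E$. So $y'$ encodes $(x,r)$ and the decoded symbols, and the outer verifier accepts them. This is a contradiction. Hence $y$ is $\delta$-far, and the proximity verifier rejects with probability at least $1/2$.
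\end{proof}

\subsection{From the PCP to Rational Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:mip}]
Let $L\in\NE$. Take the verifier of Lemma~\ref{lem:pcp}, and let its number of queries $q$ be a power of two. We use the standard conversion to two provers~\cite{FRS}. Send all the coins to $P_1$, who returns the $q$ queried bits. Send one uniformly chosen queried address to $P_2$, who returns one bit. Accept if the PCP verifier accepts $P_1$'s bits, and they agree with $P_2$'s bit wherever that address occurs.

Completeness is perfect. If $x\notin L$, then $P_2$'s strategy is a proof that is rejected with probability at least $\rho_0/2$. On those coins, $P_1$ must either be rejected or depart from that proof. So the game has value at most $1-\rho_0/(2q)$. By Fact~\ref{fact:raz}, a constant number of parallel repetitions reduces the error to $\eta$. The time remains $O(n)$, and the answers have $O(1)$ bits.

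Conversely, a linear-time verifier tosses $O(n)$ coins. Guessing and checking the transcripts, as in Lemma~\ref{lem:upper}, puts its language in $\NE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
By Lemma~\ref{lem:upper}, $L$ has a $k$-ladder $W$ decidable in nondeterministic time $2^{O(t)}$. A level has $O(t)$ bits. Padding the triples $(x,c,j)$ to length $\Theta(t)$ turns $W$ into a language in $\NE$.

Run the protocol of Figure~\ref{fig:ladder} with the MIP of Theorem~\ref{thm:mip}, where $\eta=2^{-e}<\varepsilon/(1+\varepsilon)$ is a constant. The payment on acceptance is the fraction $(k+(2^e-1)j)/(2^ek)$, which takes time $O(t)$ to write down. By Lemma~\ref{lem:lower}, a wrong answer costs at least $(1-\eta)/k>1/((1+\varepsilon)k)$. If $\alpha$ is a constant, choose $\varepsilon$ with $(1+\varepsilon)k\le\alpha$.
\end{proof}

Recall that an instance of $\OSAT$ is a Boolean formula in variables $z,b_1,b_2,b_3$ and three further bits. The question is whether, for some Boolean function $A$, the formula holds for all $z,b_1,b_2,b_3$ when these three bits are set to $A(b_1),A(b_2),A(b_3)$. The problem is $\NEXP$-complete~\cite{BFL}. It is in $\NE$, because an instance of length $n$ has at most $n$ variables.

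\begin{corollary}\label{cor:osat}
For every constant $\varepsilon>0$, $\OSAT$ has a two-prover three-round MRIP protocol with $(2+\varepsilon)$-utility gap, whose running time, randomness and communication are $O(n)$. It has no protocol with $2$-utility gap unless $\NEXP=\cl{coNEXP}$.
\end{corollary}

\begin{proof}
Let the claim $(0,1)$ always be true, let $(1,2)$ be true exactly on yes-instances, and let the other claims be false. This is a $2$-ladder in $\NE$. Apply Lemma~\ref{lem:lower} with the MIP of Theorem~\ref{thm:mip} and a small enough constant $\eta$. By Theorem~\ref{thm:exact}, a $2$-gap protocol would place $\OSAT$ in $\Delta_1=\NEXP\cap\cl{coNEXP}$.
\end{proof}

\pparagraph{Remarks}
The constants hidden in the linear running time are large, and we have not tried to reduce them. For unbounded $\alpha$, Theorem~\ref{thm:fast} loses a factor of $1+\varepsilon$ in the gap, while Theorem~\ref{thm:exact} loses nothing. Removing this factor by our method would require a linear-time MIP with subconstant error, which we leave open.

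\begin{thebibliography}{99}
\small
\bibitem{AS} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM} 45, 1998.
\bibitem{AM12} P.~Azar and S.~Micali. Rational proofs. \emph{STOC}, 2012.
\bibitem{AM13} P.~Azar and S.~Micali. Super-efficient rational proofs. \emph{EC}, 2013.
\bibitem{BFLS} L.~Babai, L.~Fortnow, L.~Levin and M.~Szegedy. Checking computations in polylogarithmic time. \emph{STOC}, 1991.
\bibitem{BFL} L.~Babai, L.~Fortnow and C.~Lund. Non-deterministic exponential time has two-prover interactive protocols. \emph{Computational Complexity} 1, 1991.
\bibitem{BGHSV05} E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan and S.~Vadhan. Short PCPs verifiable in polylogarithmic time. \emph{CCC}, 2005.
\bibitem{BGHSV06} E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan and S.~Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.} 36, 2006.
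\bibitem{BS} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query complexity. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{Cai} J.~Cai, T.~Gundermann, J.~Hartmanis, L.~Hemachandra, V.~Sewelson, K.~Wagner and G.~Wechsung. The Boolean hierarchy I: structural properties. \emph{SIAM J. Comput.} 17, 1988.
\bibitem{CK} R.~Chang and J.~Kadin. The Boolean hierarchy and the polynomial hierarchy: a closer connection. \emph{SIAM J. Comput.} 25, 1996.
\bibitem{CMS} J.~Chen, S.~McCauley and S.~Singh. Rational proofs with multiple provers. \emph{ITCS}, 2016. Full version, arXiv:1504.08361.
\bibitem{CMS18} J.~Chen, S.~McCauley and S.~Singh. Efficient rational proofs with strong utility-gap guarantees. \emph{SAGT}, 2018. arXiv:1807.01389.
\bibitem{CMS19} J.~Chen, S.~McCauley and S.~Singh. Non-cooperative rational interactive proofs. \emph{ESA}, 2019. arXiv:1708.00521.
\bibitem{CM} J.~Cook and D.~Moshkovitz. Tighter MA/1 circuit lower bounds from verifier efficient PCPs for PSPACE. \emph{APPROX/RANDOM}, 2023. ECCC TR22-014, revised 2025.
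\bibitem{DL} G.~Davida and B.~Litow. Fast parallel arithmetic via modular representation. \emph{SIAM J. Comput.} 20, 1991.
\bibitem{DR} I.~Dinur and O.~Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.} 36, 2006.
\bibitem{EJ} M.~Ershov and A.~Jaikin-Zapirain. Property (T) for noncommutative universal lattices. \emph{Invent. Math.} 179, 2010. arXiv:0809.4095.
\bibitem{FL} U.~Feige and L.~Lov\'asz. Two-prover one-round proof systems: their power and their problems. \emph{STOC}, 1992.
\bibitem{FRS} L.~Fortnow, J.~Rompel and M.~Sipser. On the power of multi-prover interactive protocols. \emph{Theoret. Comput. Sci.} 134, 1994.
\bibitem{FS} K.~Friedl and M.~Sudan. Some improvements to total degree tests. \emph{ISTCS}, 1995. arXiv:1307.3975.
\bibitem{GHRV} S.~Guo, P.~Hub\'a\v{c}ek, A.~Rosen and M.~Vald. Rational arguments: single round delegation with sublinear verification. \emph{ITCS}, 2014.
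\bibitem{HHH} E.~Hemaspaandra, L.~Hemaspaandra and H.~Hempel. What's up with downward collapse: using the easy-hard technique to link Boolean and polynomial hierarchy collapses. arXiv:cs/9910002.
\bibitem{Kadin} J.~Kadin. The polynomial time hierarchy collapses if the Boolean hierarchy collapses. \emph{SIAM J. Comput.} 17, 1988.
\bibitem{Kaz} D.~Kazhdan. Connection of the dual space of a group with the structure of its closed subgroups. \emph{Funct. Anal. Appl.} 1, 1967.
\bibitem{KSW} J.~K\"obler, U.~Sch\"oning and K.~Wagner. The difference and truth-table hierarchies for NP. \emph{RAIRO Theor. Inform. Appl.} 21, 1987.
\bibitem{Krentel} M.~Krentel. The complexity of optimization problems. \emph{J. Comput. Syst. Sci.} 36, 1988.
\bibitem{vL} J.~H. van Lint. \emph{Introduction to Coding Theory}, 3rd edition. Springer, 1999.
\bibitem{Mal} E.~Malizia. Hausdorff reductions and the exponential hierarchies. arXiv:2402.00791.
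\bibitem{Mar} G.~Margulis. Explicit constructions of concentrators. \emph{Problemy Peredachi Informatsii} 9, 1973.
\bibitem{Mie} T.~Mie. Short PCPPs verifiable in polylogarithmic time with $O(1)$ queries. \emph{Ann. Math. Artif. Intell.} 56, 2009.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.
\end{thebibliography}

\end{document}
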